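\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\App}{\mathcal A_+^{-1}}
\newcommand{\Bpp}{\mathcal B_+^{-1}}
\newcommand{\DA}{\mathcal D_\tau^{-1}(\mathcal A)}
\newcommand{\DB}{\mathcal D_\omega^{-1}(\mathcal B)}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Quantum R\'enyi relative entropies of all orders]{Quantum R\'enyi relative entropies of all orders on density spaces of $C^*$-algebras:\\ their symmetries and their embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

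\begin{abstract}
We determine all surjective maps between density spaces of $C^*$-algebras which carry one quantum R\'enyi relative entropy to another, with no restriction on the two types or the two orders. In particular, Moln\'ar's description of the symmetries of the maximal R\'enyi relative entropy, known for $\alpha\leq 2$, holds for every $\alpha$. We then drop surjectivity. For $\alpha<1$, $z\geq\min\{\alpha,1-\alpha\}$ and $(\alpha,z)\neq(1/2,1/2)$, every map preserving the $\alpha$-$z$-R\'enyi relative entropy is a weighted Jordan embedding. For the fidelity and for every order $\alpha\geq1$ there are non-affine preservers, in the latter case even between commutative algebras.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The R\'enyi divergence of order $\alpha\in\,]0,\infty[$, $\alpha\neq1$, of two strictly positive probability vectors $p,q$ is
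\[
D_\alpha(p||q)=\frac1{\alpha-1}\log\sum_x p(x)^\alpha q(x)^{1-\alpha}.
\]
It does not change if the outcomes are permuted or, more generally, if each outcome is split into several others in fixed proportions. In quantum theory this quantity has a number of competing extensions. In the spirit of Wigner's theorem, one can ask which transformations of states preserve a given extension, and whether a transformation can turn one extension into another.

For density spaces of $C^*$-algebras, Moln\'ar \cite{Mol} answered both questions under three restrictions: the transformation is surjective, the two quantities have the same order $\alpha$, and $\alpha\leq2$ if the maximal R\'enyi relative entropy is involved. We remove the last two restrictions completely. As for the first one, we decide exactly when it can be removed for the conventional, the minimal and the maximal R\'enyi relative entropies, and for all $\alpha$-$z$-R\'enyi relative entropies which satisfy the data processing inequality.

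Let us set up the notation. Throughout, $\A,\B$ are unital $C^*$-algebras with faithful traces $\tau,\omega$. We write $\A_s$ for the self-adjoint part of $\A$ and $\App$ for the cone of its positive invertible elements, and we put $\DA=\{A\in\App:\tau(A)=1\}$. For $\alpha,z>0$, $\alpha\neq1$, and $A,B\in\App$, let
\begin{align}
Q_{\alpha,z}(A||B)&=\tau\Big(\big(A^{\frac{\alpha}{2z}}B^{\frac{1-\alpha}{z}}A^{\frac{\alpha}{2z}}\big)^z\Big),\label{E:Q1}\\
Q^{mo}_\alpha(A||B)&=\tau\big(\exp(\alpha\log A+(1-\alpha)\log B)\big),\label{E:Q2}\\
Q^{max}_\alpha(A||B)&=\tau\big(B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2}\big).\label{E:Q3}
\end{align}
The formula
\[
D(A||B)=\frac1{\alpha-1}\log\frac{Q(A||B)}{\tau(A)}
\]
then defines the $\alpha$-$z$-R\'enyi relative entropy $D_{\alpha,z}$, the Mosonyi--Ogawa relative entropy $D^{mo}_\alpha$ and the maximal one $D^{max}_\alpha$. The conventional (Petz) and the minimal (sandwiched) versions are $D_{\alpha,1}$ and $D_{\alpha,\alpha}$, and $Q_{1/2,1/2}$ is the fidelity. See \cite{Mol} for the origins of these notions. To the order $\alpha=1$ we assign the Umegaki and the Belavkin--Staszewski relative entropies
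\[
D^U(A||B)=\frac{\tau(A(\log A-\log B))}{\tau(A)},\qquad
D^{BS}(A||B)=\frac{\tau(A\log(A^{1/2}B^{-1}A^{1/2}))}{\tau(A)}.
\]
By a \emph{R\'enyi relative entropy of order} $\alpha>0$ we mean any member of this list. We say that $D^{max}_\alpha$ and $D^{BS}$ are \emph{of maximal type}. We keep this name for $\alpha>2$, although the largest monotone extension of the classical divergence is then $D_{\alpha,\alpha-1}$, see \cite{Rub}. The trace in use will always be clear from the arguments.

\begin{definition}
A map $\phi$ from $\DA$ to $\DB$, or from $\App$ to $\Bpp$, is a \emph{standard embedding} if $\phi(A)=CJ(A)$, where $J:\A\to\B$ is an injective unital Jordan *-homomorphism, $C\in\Bpp$ commutes with the range of $J$, and $\omega(CJ(X))=\tau(X)$ for all $X\in\A$. If in addition $J$ is onto, so that $C$ is central, then $\phi$ is \emph{of the standard form}, as in \cite{Mol}.
\end{definition}

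Our first result is the complete classification in the surjective case.

\begin{theorem}\label{T:main}
Assume that $\A\neq\CC I$. Let $D,D'$ be R\'enyi relative entropies of arbitrary orders $\alpha,\beta>0$, and let $\phi:\DA\to\DB$ be surjective. Then
\begin{equation}\label{E:main}
D'(\phi(A)||\phi(B))=D(A||B),\qquad A,B\in\DA,
\end{equation}
holds if and only if the following three conditions are satisfied:
\begin{itemize}
\item[(i)] $\phi$ is of the standard form;
\item[(ii)] $\alpha=\beta$;
\item[(iii)] $\A$ is commutative, or $D=D'$, or $\{D,D'\}=\{D_{2,1},D_2^{max}\}$.
\end{itemize}
\end{theorem}

The pair in (iii) appears because $Q_{2,1}(A||B)=Q_2^{max}(A||B)=\tau(A^2B^{-1})$. For positive definite cones we obtain Theorem 1 of \cite{Mol} without its exceptional range.

\begin{corollary}\label{C:cone}
Let $Q$ be any of the quantities \eqref{E:Q1}--\eqref{E:Q3}, with any $\alpha\in\,]0,\infty[$, $\alpha\neq1$. A surjective map $\phi:\App\to\Bpp$ preserves $Q$ if and only if it is of the standard form.
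\end{corollary}

The method of \cite{Mol} is to express an order relation by means of the relative entropy and then to apply the description of Thompson isometries. For $D^{max}_\alpha$ this uses the operator monotonicity of $t\mapsto t^{\alpha-1}/(\alpha-1)$, which fails for $\alpha>2$. On the set of all density matrices of a fixed size, where pure states are available, Ga\'al \cite{Gaal} treated maximal $f$-divergences without operator convexity; see also \cite{GN} for matrix cones. We keep the idea of \cite{Mol} that relative entropies detect the order, but we only need comparisons with multiples of the identity. These suffice to differentiate $\phi$ at a single point, and Kadison's inequality is then applied to the derivative.

Next we turn to arbitrary maps. In the following theorem neither surjectivity, nor linearity, nor continuity is assumed.

\begin{theorem}\label{T:emb}
Let $0<\alpha<1$, $z\geq\min\{\alpha,1-\alpha\}$ and $(\alpha,z)\neq(1/2,1/2)$. A map $\phi:\DA\to\DB$ satisfies
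\[
D_{\alpha,z}(\phi(A)||\phi(B))=D_{\alpha,z}(A||B),\qquad A,B\in\DA,
\]
if and only if it is a standard embedding.
\end{theorem}

The closest earlier results known to us are of three kinds. For self-maps of the set of density matrices of a fixed size, see \cite{MNS} and \cite{GM}. Leung, Ng and Wong \cite{LNW} studied bijections between normal state spaces of von Neumann algebras which preserve transition probabilities. Like them, we obtain a Jordan map from the orthogonality of supports. Jen\v cov\'a and van Luijk \cite{JvL} characterized, for maps that are assumed to be linear and positive, the preservation of $D_{\alpha,z}$ on a given pair of states. The point $\alpha=z=1/2$ is exceptional in their work, too.

Their theorem covers many parameters with $\alpha>1$. In contrast, Theorem \ref{T:emb} has no analogue for any $\alpha\geq1$, not even for classical systems.

\begin{theorem}\label{T:ex}
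Let $\A=\CC^2$ and $\tau(x,y)=x+y$.
\begin{itemize}
\item[(a)] For every $\alpha\geq1$ there are a commutative $C^*$-algebra $\B$ with a faithful trace $\omega$ and a non-affine map $\phi:\DA\to\DB$ which preserves the R\'enyi relative entropies of order $\alpha$.
\item[(b)] For $\B=M_2(\CC)$, $\omega=\Tr$, there is a non-affine map $\phi:\DA\to\DB$ which preserves $D_{1/2,1/2}$.
\item[(c)] For $\B=M_2(\CC)$, $\omega=\Tr$, there is an affine map $\phi:\DA\to\DB$ which preserves all relative entropies of maximal type but is not a standard embedding.
\end{itemize}
\end{theorem}

The substantial part is (a) for $\alpha>1$. The other examples are elementary; (c) is a reverse test in the sense of Matsumoto \cite{Mat}.

Call $D$ \emph{rigid} if, for all $(\A,\tau)$ and $(\B,\omega)$, every map $\DA\to\DB$ which preserves $D$ is a standard embedding. For $\alpha<1$, the data processing inequality holds for $D_{\alpha,z}$ exactly when $z\geq\max\{\alpha,1-\alpha\}$, see \cite{Zha}. Hence the last two theorems immediately give the following.

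\begin{corollary}\label{C:rigid}
The conventional R\'enyi relative entropy is rigid if and only if $\alpha<1$. The minimal one is rigid if and only if $\alpha<1$ and $\alpha\neq1/2$. The maximal one is never rigid. If $D_{\alpha,z}$ satisfies the data processing inequality, then it is rigid if and only if $\alpha<1$ and $(\alpha,z)\neq(1/2,1/2)$.
\end{corollary}

We have not decided rigidity in the two remaining cases of our list. Both have $\alpha<1$: they are $D^{mo}_\alpha$, and $D_{\alpha,z}$ with $z<\min\{\alpha,1-\alpha\}$.

\section{Proofs and some further results}

Let $\M,\N$ be the weak closures of $\A,\B$ in the GNS representations of $\tau,\omega$. The traces extend to faithful normal traces on $\M,\N$ \cite[Proposition V.3.19]{Tak}, and $\|\cdot\|_p$ denotes the corresponding $L^p$-(quasi)norms. We shall use two known results repeatedly.
\begin{itemize}
\item[(F1)] \cite[Lemma 7]{Mol} For a $C^1$ function $f$ and self-adjoint $X,Y$, the derivative of $\tau(f(X+sY))$ at $s=0$ is $\tau(f'(X)Y)$. If $f'>0$ on an interval containing the spectra and $X\leq Y$, then $\tau(f(X))\leq\tau(f(Y))$, with equality only for $X=Y$.
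\item[(F2)] \cite{Kad} A unital positive linear map $L$ between $C^*$-algebras satisfies $L(h)^2\leq L(h^2)$ for self-adjoint $h$. A unital linear order isomorphism is a Jordan *-isomorphism.
\end{itemize}

Every standard embedding preserves every quantity in our list. Indeed, $C$ can be factored out, $J$ respects the continuous functional calculus and the products $XYX$, and
\begin{equation}\label{E:JJ}
\omega(CJ(X)J(Y))=\tfrac12\,\omega(CJ(XY+YX))=\tau(XY).
\end{equation}
Moreover, relative entropies of the same order agree on commutative algebras. This proves the sufficiency parts of Theorems \ref{T:main}, \ref{T:emb} and Corollary \ref{C:cone}.

Each $D$ satisfies $D(sA||tB)=D(A||B)+\log(s/t)$ for $s,t>0$. So, as in \cite{Mol}, a map satisfying \eqref{E:main} extends by
\begin{equation}\label{E:ext}
\phi(A)=\tau(A)\,\phi\big(A/\tau(A)\big),\qquad A\in\App,
\end{equation}
to a positively homogeneous, trace-preserving map which satisfies \eqref{E:main} on all of $\App$.

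Put $f_\alpha(t)=(t^{\alpha-1}-1)/(\alpha-1)$ for $\alpha\neq1$, and $f_1=\log$. By the holomorphic functional calculus, the relative entropy $D$ of maximal type and order $\alpha$ is determined by
\begin{equation}\label{E:max}
\tau(A)\,f_\alpha\big(e^{D(A||B)}\big)=\tau\big(Af_\alpha(B^{-1}A)\big)
=\tau\big(Af_\alpha(A^{1/2}B^{-1}A^{1/2})\big).
\end{equation}
If $A,B$ are replaced by $TAT^*,TBT^*$ with $T$ invertible, then $Af_\alpha(B^{-1}A)$ is replaced by $TAf_\alpha(B^{-1}A)T^*$.

We begin by introducing coordinates around a point $C\in\App$. For $h\in\A_s$ and $X\in\App$ define $C_h\in\App$ and $W_C(X)\in\A_s$ as follows, depending on $D$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
D&C_h&W_C(X)\\ \hline
D_{\alpha,z}&(C^{r/2}e^{rh}C^{r/2})^{1/r}&(C^{r/2}X^{\alpha/z}C^{r/2})^z\\
D^{mo}_\alpha,\ D^U&\exp(\log C+h)&\exp(\alpha\log X+(1-\alpha)\log C)\\
\text{maximal type}&C^{1/2}e^hC^{1/2}&x^{1/2}\,df_\alpha(x)[x^{1/2}Cx^{1/2}]\,x^{1/2}
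\end{array}
\]
Here $r=(1-\alpha)/z$, $x=C^{-1/2}XC^{-1/2}$, and $df_\alpha(x)$ is the Fr\'echet derivative of $f_\alpha$ at $x$. In every case $h\mapsto C_h$ is a bijection from $\A_s$ onto $\App$, and $C_h=Ce^h$ if $C$ is central.

\begin{lemma}\label{L:W}
Let $D$ be of order $\alpha$, and let $C,X\in\App$.
\begin{itemize}
\item[(i)] We have $\tau(W_C(X))>0$ and, as $h\to0$ in $\A_s$,
\[
D(X||C)-D(X||C_h)=\frac{\tau(W_C(X)h)}{\tau(W_C(X))}+O(\|h\|^2).
\]
\item[(ii)] We have $W_C(C)=C$, and $W_C(X)=C^{1-\alpha}X^\alpha$ if $C$ is central. If $C$ is central or $D$ is not of maximal type, then $W_C$ is a bijection of $\App$ and is homogeneous of degree $\alpha$.
\item[(iii)] If $D$ is of maximal type, then $\tau(W_C(C_k))=\tau(Ce^{\alpha k})$ for $k\in\A_s$, and
\[
W_C(C_k)=C+\tfrac\alpha2(Ck+kC)+O(\|k\|^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is clear from the definitions. All maps involved are real analytic in norm, so for the rest it is enough to compute first derivatives.

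For $D_{\alpha,z}$ put $T=C^{r/2}X^{\alpha/2z}$, so that $W_C(X)=(TT^*)^z$. Then
\begin{equation}\label{E:T}
Q_{\alpha,z}(X||C_h)=\tau\big((T^*e^{rh}T)^z\big)=\tau\big((e^{rh/2}TT^*e^{rh/2})^z\big).
\end{equation}
At $h=0$ this has the value $\tau(W_C(X))$ and, by (F1), the derivative $(1-\alpha)\tau(W_C(X)h)$. The same is true of $Q^{mo}_\alpha(X||C_h)$. This gives (i) in these two cases, and for $D^U$ it is obvious.

For the maximal type, \eqref{E:max} and the remark after it give
\begin{equation}\label{E:maxC}
\tau(Cx)\,f_\alpha\big(e^{D(X||C_h)}\big)=\tau\big(Cx^{1/2}f_\alpha(x^{1/2}e^{-h}x^{1/2})x^{1/2}\big).
\end{equation}
The Cauchy formula
\[
df_\alpha(x)[U]=\frac1{2\pi i}\oint f_\alpha(\zeta)(\zeta-x)^{-1}U(\zeta-x)^{-1}\,d\zeta
\]
shows that $\tau(V\,df_\alpha(x)[U])=\tau(U\,df_\alpha(x)[V])$. Hence the right-hand side of \eqref{E:maxC} has derivative $-\tau(W_C(X)h)$ at $h=0$. It also follows that
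\[
\tau(W_C(X))=\tau(Cx^2f_\alpha'(x))=\tau(Cx^\alpha)=\tau(Cx)\,e^{(\alpha-1)D(X||C)}.
\]
Since the derivative of $u\mapsto f_\alpha(e^u)$ is $e^{(\alpha-1)u}$, we obtain (i) and the first part of (iii). For the second part, insert $x^{1/2}=I+k/2+O(\|k\|^2)$ and
\[
df_\alpha(e^k)[U]=U+\tfrac{\alpha-2}2(kU+Uk)+O(\|k\|^2\|U\|)
\]
into the definition of $W_C$.
\end{proof}

The next lemma replaces the order characterizations of \cite{Mol}. Its second part is claimed only at the identity, and there it holds for every order.

\begin{lemma}\label{L:order}
Let $C\in\App$ and $h\in\A_s$, and put $\Delta(X)=D(X||C)-D(X||C_h)$ for $X\in\App$.
\begin{itemize}
\item[(i)] The spectrum $\sigma(h)$ is contained in the closure of the range of $\Delta$. In particular, an element $B\in\App$ is determined by the function $D(\,\cdot\,||B)$.
\item[(ii)] If $C=I$, then the range of $\Delta$ is contained in $[\min\sigma(h),\max\sigma(h)]$.
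\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g$ be a strictly positive continuous function on $\sigma(h)$. If $D$ is not of maximal type, choose $X$ with $W_C(X)=g(h)$ and put $\nu=\tau$. Otherwise choose $X$ with $x^\alpha=g(h)$ and put $\nu=\tau(C\,\cdot\,)$. By \eqref{E:T}, \eqref{E:maxC} and the definitions,
\[
\Delta(X)=\frac1{1-\alpha}\log\frac{\nu(g(h)e^{(1-\alpha)h})}{\nu(g(h))}\quad(\alpha\neq1),
\qquad
\Delta(X)=\frac{\nu(g(h)h)}{\nu(g(h))}\quad(\alpha=1).
\]
As $\nu$ is faithful, the measure it induces on $\sigma(h)$ has full support. Letting $g$ concentrate at a point $\lambda\in\sigma(h)$, we get $\Delta(X)\to\lambda$.

(ii) Adding a scalar to $h$ adds the same scalar to $\Delta$. So it suffices to show that $h\geq0$ implies $\Delta\geq0$ and that $h\leq0$ implies $\Delta\leq0$. If $D$ is not of maximal type, this follows from (F1) and the definitions.

For the maximal type put $Z=X^{1/2}e^{-h}X^{1/2}$. By \eqref{E:max}, we must show that $\tau(Xf_\alpha(Z))-\tau(Xf_\alpha(X))$ is nonnegative if $Z\geq X$ and nonpositive if $Z\leq X$. For $\alpha\leq2$ the function $f_\alpha$ is operator monotone, so let $p=\alpha-1>1$. Left multiplication by $X$ and right multiplication by $Z$ commute on $L^2(\M)$. Hence there is a positive measure $\mu$ on $\sigma(X)\times\sigma(Z)$ with
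\[
\tau(g_1(X)g_2(Z))=\int g_1(u)g_2(v)\,d\mu(u,v)
\]
for all continuous $g_1,g_2$. Integrating the scalar inequalities
\[
u^{p+1}+pu^p(v-u)\leq uv^p\leq\frac{u^{p+1}+pv^{p+1}}{p+1},
\]
we obtain
\[
p\,\tau(X^p(Z-X))\leq\tau(XZ^p)-\tau(X^{p+1})\leq\frac p{p+1}\big(\tau(Z^{p+1})-\tau(X^{p+1})\big).
\]
The left-hand side is nonnegative if $Z\geq X$. By (F1), the right-hand side is nonpositive if $Z\leq X$.
\end{proof}

We also need a condition for centrality. It is a variant of \cite[Lemma 17]{Mol} for maps with dense range.

\begin{lemma}\label{L:central}
Let $L:\A_s\to\N_s$ be a real linear map with $\|\cdot\|_2$-dense range such that $L(h^2)=L(h)^2$ for all $h$. If $C\in\Bpp$ satisfies $\omega(CL(h))=\tau(h)$ for all $h\in\A_s$, then $C$ is central.
\end{lemma}

\begin{proof}
For $x=L(g)$ and $y=L(h)$ we have
\[
2\omega(Cxyx)=2\tau(ghg)=\tau(g^2h+hg^2)=\omega(C(x^2y+yx^2)).
\]
Letting $y\to C$ in $\|\cdot\|_2$ gives $\omega(CxCx)=\omega(C^2x^2)$, that is, $\|Cx-xC\|_2=0$. By density, $C$ commutes with all of $\N_s$.
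\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume \eqref{E:main} and extend $\phi$ by \eqref{E:ext}. By Lemma \ref{L:order}(i), $\phi$ is injective. So it is a bijection from $\App$ onto $\Bpp$, and $\B\neq\CC I$. Both the hypothesis and the conclusion are unchanged if we pass to $\phi^{-1}$. We may therefore assume that either $D'$ is not of maximal type, or both $D$ and $D'$ are. Multiplying the two traces by a common constant does not affect $D,D'$ on the cones, so we may also assume $\tau(I)=1$.

Put $C=\phi(I)$ and $\rho=\omega(C\,\cdot\,)$, a faithful normal state on $\N$. The symbols $C_k$ and $W=W_C$ below refer to $D'$ and $\B$.

\smallskip
I. \emph{The derivative at the identity.} For $h\in\A_s$ and $t>0$ define $k_t(h)\in\B_s$ by $\phi(e^{th})=C_{tk_t(h)}$. Then
\begin{equation}\label{E:diff}
D(X||I)-D(X||e^{th})=D'(\phi(X)||C)-D'(\phi(X)||C_{tk_t(h)}),\qquad X\in\App.
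\end{equation}
Apply Lemma \ref{L:order}(ii) to the left-hand side and, using surjectivity, Lemma \ref{L:order}(i) to the right-hand side. This gives
\begin{equation}\label{E:spec}
\sigma(k_t(h))\subset[\min\sigma(h),\max\sigma(h)].
\end{equation}
In particular $k_t(h)$ is bounded as $t\to0$. Divide \eqref{E:diff} by $t$ and use Lemma \ref{L:W}(i) on both sides. We see that each weak* cluster point $L(h)\in\N_s$ of $k_t(h)$, as $t\to0$, satisfies
\begin{equation}\label{E:L}
\frac{\omega\big(W(\phi(X))L(h)\big)}{\omega\big(W(\phi(X))\big)}=\frac{\tau(X^\alpha h)}{\tau(X^\alpha)},\qquad X\in\App.
\end{equation}

The functionals $\omega(W(Y)\,\cdot\,)$, $Y\in\Bpp$, separate the points of $\N_s$. If $D'$ is not of maximal type, this follows from Lemma \ref{L:W}(ii). Otherwise, suppose that they all vanish at $y\in\N_s$. By Lemma \ref{L:W}(iii), $\omega((Ck+kC)y)=0$ for all $k\in\B_s$, and by weak* density also for $k=y$. Thus $\omega(yCy)=0$, and $y=0$.

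Consequently $L(h)$ is unique, $k_t(h)\to L(h)$ weak*, and $L:\A_s\to\N_s$ is linear. It is unital and positive by \eqref{E:spec}. Taking $X=I$ in \eqref{E:L}, we get $\rho(L(h))=\tau(h)$.

\smallskip
II. \emph{If $D$ and $D'$ are of maximal type, then $C$ is central.} Consider on $\N_s$ the real inner product $\langle x,y\rangle=\frac12\rho(xy+yx)$. Its norm $|\cdot|$ is equivalent to $\|\cdot\|_2$. Let $h\in\A_s$, $h\neq0$, $\tau(h)=0$, and put $X=e^{th}$ in \eqref{E:L}. By Lemma \ref{L:W}(iii), the left-hand side is $\beta t\langle k_t(h),L(h)\rangle+O(t^2)$. The right-hand side is $\alpha t\,\tau(h^2)+O(t^2)$. Together with (F2) this gives
\[
\alpha\,\tau(h^2)=\beta\,\rho(L(h)^2)\leq\beta\,\rho(L(h^2))=\beta\,\tau(h^2).
\]
So $\alpha\leq\beta$. The same argument for $\phi^{-1}$ shows that $\alpha=\beta$, and the inequality above is an equality. Since $\rho$ is faithful, $L(h^2)=L(h)^2$. As $L$ is unital, this identity holds for all $h\in\A_s$. In particular $|L(h)|=\|h\|_2$.

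Now $D=D'$. If $\alpha\leq2$, then $\phi$ is of the standard form by \cite[Corollary 2 and Theorem 5]{Mol}, and $C$ is central. So let $\alpha>2$. By Lemma \ref{L:central} it suffices to show that $L$ has dense range. Let $\mathcal H$ be the completion of $(\N_s,|\cdot|)$, and let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the closure of $L(\A_s)$.

Fix $k\in\B_s$ and put $X_t=\phi^{-1}(C_{tk})$ for $t>0$. Since $\phi$ preserves the trace and $Q^{max}_\alpha$, Lemma \ref{L:W}(iii) gives
\begin{equation}\label{E:mom}
\tau(X_t)=\rho(e^{tk}),\qquad \tau(X_t^\alpha)=\rho(e^{\alpha tk})=\omega(W(C_{tk})).
\end{equation}
Thus the denominators in \eqref{E:L} are equal for $X=X_t$, and
\[
\tau\big((X_t^\alpha-I)h\big)=\alpha t\langle k,L(h)\rangle+\omega(R_tL(h)),\qquad h\in\A_s,
\]
where $R_t\in\B_s$ does not depend on $h$ and $\|R_t\|=O(t^2)$. Choosing $h=X_t^\alpha-I$, we infer
\[
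\|X_t^\alpha-I\|_2\leq\alpha t\,|\Pi k|+O(t^2).
\]
There is a constant $K$ such that $u-\alpha u^{1/\alpha}+\alpha-1\leq K(u-1)^2$ for all $u\geq0$. Indeed, the left-hand side has a double zero at $1$ and grows linearly. Apply this to $X_t^\alpha$ and use \eqref{E:mom}:
\[
\frac{\alpha(\alpha-1)}2t^2|k|^2+O(t^3)=\rho\big(e^{\alpha tk}-\alpha e^{tk}+(\alpha-1)I\big)\leq K\|X_t^\alpha-I\|_2^2.
\]
Letting $t\to0$, we obtain $|k|^2\leq\frac{2K\alpha}{\alpha-1}|\Pi k|^2$ for all $k\in\B_s$. Since $\B_s$ is dense in $\mathcal H$, the projection $\Pi$ is injective and hence is the identity.

\smallskip
III. \emph{Proof of {\rm(i)} and {\rm(ii)}.} By part II and Lemma \ref{L:W}(ii), in both of our cases $W$ is a bijection of $\Bpp$ which is homogeneous of degree $\beta$. Therefore
\[
\Theta(X^\alpha)=\frac{\tau(X^\alpha)}{\omega(W(\phi(X)))}\,W(\phi(X)),\qquad X\in\App,
\]
defines a positively homogeneous, trace-preserving bijection $\Theta:\App\to\Bpp$ with $\Theta(I)=C$. By \eqref{E:L},
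\begin{equation}\label{E:Theta}
\omega(\Theta(V)L(h))=\tau(Vh),\qquad V\in\App,\ h\in\A_s.
\end{equation}
This formula shows that $\Theta^{-1}$ is additive. Hence $\Theta$ extends to a linear order isomorphism from $\A$ onto $\B$. By (F2), $J=C^{-1/2}\Theta(\cdot)C^{-1/2}$ is a Jordan *-isomorphism, and $\omega(CJ(V))=\tau(V)$. Lemma \ref{L:central} shows that $C$ is central. Thus $\Theta=CJ$, and comparing \eqref{E:Theta} with \eqref{E:JJ} gives $L=J$ on $\A_s$.

Now $W(\phi(X))=C^{1-\beta}\phi(X)^\beta$ is a positive multiple of $CJ(X^\alpha)$. So
\[
\phi(X)=\lambda(X)\,CJ(X^{\alpha/\beta})
\]
with some scalars $\lambda(X)>0$. It follows that $k_t(h)-\frac\alpha\beta J(h)$ is a scalar, and so is its limit $(1-\frac\alpha\beta)J(h)$. Choosing a non-scalar $h$, we conclude that $\alpha=\beta$. Finally, $\lambda(X)=1$ because $\phi$ preserves the trace.

\smallskip
IV. \emph{Proof of {\rm(iii)}.} Since $\phi$ is of the standard form, it preserves $D'$. So $D$ and $D'$ agree on $\App$. By Kaplansky's theorem, each positive invertible element of $\M$ is the strong limit of a net in $\App$ with spectra in a fixed compact subset of $]0,\infty[$. Products and the continuous functional calculus are strongly continuous on such sets, so $D$ and $D'$ agree on $\M_+^{-1}$.

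Assume that $\A$ is not commutative. Then $\M$ contains a copy of $M_2(\CC)$, with some unit $E$. Considering the pairs $A+(I-E)$, $B+(I-E)$, we see that $D$ and $D'$ agree on $(M_2(\CC),\Tr)$.

Let $P$ be the projection onto a unit vector $v\in\CC^2$. Write $[Y]=\Tr(PY)$ and $P_\varepsilon=P+\varepsilon(I-P)$. Direct computation gives
\[
\lim_{\varepsilon\to0}D(P_\varepsilon||B)=-\frac1r\log[B^r].
\]
Here $r=(1-\alpha)/z$ for $D_{\alpha,z}$, and $r=-1$ for the maximal type. For $D^{mo}_\alpha$ and $D^U$ we have $r=0$, and the limit is to be read as $-[\log B]$. (For $D^{mo}_\alpha$, note that the eigenvalues of $\alpha\log P_\varepsilon+(1-\alpha)\log B$ tend to $(1-\alpha)[\log B]$ and $-\infty$.) If $v$ is not an eigenvector of $B$, then the limit is strictly monotone in $r$. So $D$ and $D'$ have the same $\alpha$ and the same $r$. If $D\neq D'$, this leaves only the pair $D_{\alpha,\alpha-1}$, $D^{max}_\alpha$ with $\alpha>1$.

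In that case take $B=P_\varepsilon^{-1}$ in \eqref{E:Q1} and \eqref{E:max}, and let $\varepsilon\to0$. We get
\[
[A^{\alpha/(\alpha-1)}]^{\alpha-1}=[A]^{\alpha-2}\,[A^2]
\]
for all positive definite $A$. This says that the points of the graph of $u\mapsto\log[A^u]$ over $1$, $2$ and $\alpha/(\alpha-1)$ are collinear. The function is strictly convex if $v$ is not an eigenvector of $A$. Hence $\alpha/(\alpha-1)=2$, that is, $\alpha=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cone}]
Let $\phi$ preserve $Q$. Since $Q(A||A)=\tau(A)$, it preserves the trace, and hence the corresponding $D$. For $t>0$ and all $X,B\in\App$,
\[
D(\phi(X)||\phi(tB))=D(X||B)-\log t=D(\phi(X)||t\phi(B)).
\]
So $\phi$ is positively homogeneous by Lemma \ref{L:order}(i). The case $\A=\CC I$ is now trivial. Otherwise, apply Theorem \ref{T:main} to the restriction of $\phi$ to $\DA$.
\end{proof}

We turn to the preparations for Theorem \ref{T:emb}. As $Q_{\alpha,z}(A||B)=Q_{1-\alpha,z}(B||A)$, we may assume $\alpha\leq1/2$, so that $z\geq\alpha$. Put $a=\alpha/z$ and $b=(1-\alpha)/z$. The hypotheses of the theorem then say that
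\[
a<1\qquad\text{or}\qquad a=1<b.
\]
Until the end of that proof, $Q$ stands for $Q_{\alpha,z}$. The formula $Q(X||Y)=\|X^{a/2}Y^{b/2}\|_{2z}^{2z}$ makes sense for all $X,Y\in L^1(\N)_+$, and likewise over $\M$. It gives zero exactly when $X$ and $Y$ have orthogonal supports. By \cite[Theorem 1(iv),(x)]{Kato}, $Q_{\alpha,z}(X||Y)$ is jointly $\|\cdot\|_1$-continuous in $X,Y$ and is non-increasing in $z$.

\begin{lemma}\label{L:pinsker}
For $X,Y\in L^1(\N)_+$ we have $Q(X||Y)\leq\omega(X)^\alpha\omega(Y)^{1-\alpha}$. If $X_n,Y_n\in L^1(\N)_+$ and the sequences $\omega(X_n)$, $\omega(Y_n)$, $Q(X_n||Y_n)$ have a common finite limit, then $\|X_n-Y_n\|_1\to0$. In particular, $Q(X||Y)=\omega(X)=\omega(Y)$ implies $X=Y$.
\end{lemma}

\begin{proof}
Let $F=\|X^{1/2}Y^{1/2}\|_1$. Monotonicity in $z$ and H\"older's inequality give
\[
Q(X||Y)\leq\big\|X^{1/2}Y^{1/2}\,Y^{\frac1{2\alpha}-1}\big\|_{2\alpha}^{2\alpha}\leq F^{2\alpha}\omega(Y)^{1-2\alpha}.
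\]
Since $F^2\leq\omega(X)\omega(Y)$, the first assertion follows. The others follow from the same estimate and the Fuchs--van de Graaf inequality
\[
\|X-Y\|_1^2\leq(\omega(X)+\omega(Y))^2-4F^2.
\]
We recall its proof. As $\N$ is finite, there is a unitary $U\in\N$ such that $x=X^{1/2}$ and $y=Y^{1/2}U$ satisfy $\omega(xy)=F$. Then
\[
2(X-Y)=(x-y)(x+y)^*+(x+y)(x-y)^*,\qquad\|x\pm y\|_2^2=\omega(X)+\omega(Y)\pm2F,
\]
and the Cauchy--Schwarz inequality applies.
\end{proof}

The next lemma recognizes orthogonal decompositions from the values of $Q$.

\begin{lemma}\label{L:split}
Let $C\in\N_+^{-1}$, and let $C_1,\dots,C_n\in L^1(\N)_+$ have mutually orthogonal supports $E_1,\dots,E_n$. Assume that
\[
\sum_i\omega(C_i)=\omega(C),\qquad Q(C||C_i)=Q(C_i||C)=\omega(C_i)\quad(i=1,\dots,n).
\]
Then $\sum_iE_i=I$, each $E_i$ commutes with $C$, and $C_i=CE_i$.
\end{lemma}

\begin{proof}
We use the operator Jensen inequality in the following form. For a projection $E$, $S\in\N_+^{-1}$ and $0<p<1$,
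\begin{equation}\label{E:Jensen}
ES^pE\leq(ESE)^p,\quad\text{with equality only if }ES=SE.
\end{equation}
Indeed, $t^p=\frac{\sin p\pi}\pi\int_0^\infty\big(1-\frac\lambda{t+\lambda}\big)\lambda^{p-1}d\lambda$. By the Schur complement formula, $E(S+\lambda)^{-1}E\geq(E(S+\lambda)E)^{-1}$ in $E\N E$, with equality only if $ES(I-E)=0$.

We may assume that all $C_i$ are nonzero. Put $V_i=(E_iC^aE_i)^{1/a}$. Then $Q(V_i||C_i)=Q(C||C_i)=\omega(C_i)$, so Lemma \ref{L:pinsker} gives $\omega(C_i)\leq\omega(V_i)$. By \eqref{E:Jensen}, or trivially if $a=1$, we have $V_i^a\leq(E_iCE_i)^a$. Hence, by (F1) in $E_i\N E_i$,
\[
\omega(C)=\sum_i\omega(C_i)\leq\sum_i\omega(V_i)\leq\sum_i\omega(E_iCE_i)\leq\omega(C).
\]
Equality holds throughout. Therefore $\sum_iE_i=I$, $V_i=E_iCE_i$ by (F1), and $C_i=V_i$ by Lemma \ref{L:pinsker}. It remains to show that $E_i$ commutes with $C$. If $a<1$, this is the equality case of \eqref{E:Jensen}.

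Let $a=1<b$, so that $z=1/(1+b)$. Put $Z_i=(E_iC^bE_i)^{1/b}$. Applying \eqref{E:Jensen} to $S=C^b$ and $p=1/b$ gives $C_i\leq Z_i$. A special case of Furuta's inequality \cite{Fur} states that $0\leq Y\leq Z$ implies $Y\leq(Y^{1/2}Z^bY^{1/2})^{1/(1+b)}$. Thus
\[
C_i\leq(C_i^{1/2}Z_i^bC_i^{1/2})^z.
\]
The trace of the right-hand side is $Q(C_i||C)=\omega(C_i)$, so the two sides are equal. As $C_i$ is invertible in $E_i\N E_i$, we get $Z_i=C_i$. By \eqref{E:Jensen}, $E_i$ commutes with $C^b$ and hence with $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:emb}]
Extend $\phi$ to $\App$ by \eqref{E:ext}. The extension preserves the trace and $Q$. Given $X\in\M_+$, choose $X_n\in\App$ with $\|X_n-X\|_1\to0$. Then $Q(X_n||X_m)\to\tau(X)$ as $n,m\to\infty$. By Lemma \ref{L:pinsker}, $\phi(X_n)$ converges in $L^1(\N)$, and the limit does not depend on the choice of the sequence. In this way $\phi$ extends to a map $\M_+\to L^1(\N)_+$. It still preserves the trace and $Q$, and hence the orthogonality of supports.

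Put $C=\phi(I)\in\Bpp$ and $\rho=\omega(C\,\cdot\,)$. For a projection $P\in\M$, let $J(P)$ be the support of $\phi(P)$. If $P_1,\dots,P_n\in\M$ are projections with sum $I$ which commute with some $A\in\App$, then Lemma \ref{L:split} applies to $\phi(A)$ and $\phi(AP_1),\dots,\phi(AP_n)$. For $A=I$ it shows that the projections $J(P_i)$ have sum $I$, commute with $C$, and satisfy $\phi(P_i)=CJ(P_i)$. In particular, $J$ is additive on orthogonal projections and $\rho(J(P))=\tau(P)$.

For $h\in\A_s$, composing the spectral measure of $h$ with $J$ gives a finitely additive projection-valued measure. Define $J(h)\in\N_s$ as the norm limit of the Riemann sums $\sum_i\lambda_iJ(P_i)$. Here the $P_i$ are the spectral projections of $h$ for a Borel partition of $\sigma(h)$ whose mesh tends to zero, and $\lambda_i$ lies in the $i$th piece. Then $J(h)$ commutes with $C$, and for every continuous real function $f$,
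\begin{equation}\label{E:calc}
\rho(J(h))=\tau(h),\qquad J(f(h))=f(J(h)).
\end{equation}

We claim that $\phi(A)=CJ(A)$ for $A\in\App$. Take $P_i,\lambda_i$ as above for $h=A$, and let $E_i$ be the support of $\phi(AP_i)$. By Lemma \ref{L:split}, the $E_i$ have sum $I$, commute with $\phi(A)$, and satisfy $\phi(AP_i)=\phi(A)E_i$. For $j\neq i$, the projection $E_i$ is orthogonal to $J(P_j)$. Hence $E_i\leq J(P_i)$, and since both families have sum $I$, we get $E_i=J(P_i)$. Therefore
\[
Q\Big(\phi(A)\Big|\Big|C\sum_i\lambda_iJ(P_i)\Big)=\sum_i\lambda_i^{1-\alpha}Q(\phi(AP_i)||\phi(P_i))=\sum_i\lambda_i^{1-\alpha}\tau(A^\alpha P_i).
\]
In the limit this gives
\[
Q(\phi(A)||CJ(A))=\tau(A)=\omega(\phi(A))=\omega(CJ(A)).
\]
The claim follows from Lemma \ref{L:pinsker}.

By the claim and \eqref{E:calc}, $J$ maps $\A_s$ into the $C^*$-algebra $\B_0$ of those elements of $\B$ which commute with $C$. On $\B_0$ the functional $\rho$ is a faithful trace. Factoring out $C$, we see that $Q(J(A)||e^{tJ(h)})$, computed in $(\B_0,\rho)$, equals $Q(A||e^{th})$. Differentiating at $t=0$, as in Lemma \ref{L:W}, gives $\rho(J(A^\alpha)J(h))=\tau(A^\alpha h)$. Since $J(g+cI)=J(g)+cI$ for real $c$, it follows that
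\[
\rho(J(g)J(h))=\tau(gh),\qquad g,h\in\A_s.
\]
Expanding the square now yields $\rho\big((J(g+h)-J(g)-J(h))^2\big)=0$, so $J$ is additive. The displayed identity also shows that $J$ is injective. By \eqref{E:calc}, $J$ is real homogeneous and unital, and it preserves squares. Its complex linear extension is the required Jordan *-homomorphism.
\end{proof}

It remains to construct the examples. For $\alpha>1$ the idea is to erase the outcome with a fixed probability, and to restore the lost divergence exactly by random phases which depend on the state. The phases are provided by the last lemma. The kernel $R$ in it is a normalized L\"owner kernel, and its infinite divisibility is in the spirit of Horn's theorem on univalent Pick functions \cite{Horn}. We give a direct proof.

\begin{lemma}\label{L:phase}
Let $\alpha>1$. There are real random variables $\xi_s$, $s>0$, on a probability space $\Omega$ such that $R(s,t)=\mathbb E\cos(\xi_s-\xi_t)$ satisfies
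\begin{equation}\label{E:three}
s^\alpha t^{1-\alpha}R(s,t)+R(1/s,1/t)=(1+s)^\alpha(1+t)^{1-\alpha},\qquad s,t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=2\alpha-1>1$ and $q=(\gamma-1)/\gamma\in\,]0,1[$. The kernel
\[
\frac{u^q-v^q}{u-v}=\frac{\sin q\pi}{\pi}\int_0^\infty\frac{\lambda^q\,d\lambda}{(u+\lambda)(v+\lambda)},\qquad u,v>0,
\]
is positive semidefinite. Substitute $u=(s+y)^\gamma$, $v=(t+y)^\gamma$ and integrate in $y$. We find that
\[
K(s,t)=\gamma\int_0^1\frac{(s+y)^{\gamma-1}-(t+y)^{\gamma-1}}{(s+y)^\gamma-(t+y)^\gamma}\,dy=\log\frac{(1+s)^\gamma-(1+t)^\gamma}{s^\gamma-t^\gamma}
\]
is positive semidefinite as well. On the diagonal, $K(s,s)=2(\alpha-1)\log\frac{1+s}s$. Let $(\xi_s)$ be a centered Gaussian process with covariance $K$.

For $s=t$, \eqref{E:three} is trivial. For $s\neq t$ put $U=s^\alpha t^{1-\alpha}$ and $V=(1+s)^\alpha(1+t)^{1-\alpha}$, and let $U',V'$ be the same expressions with $s$ and $t$ interchanged. Then
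\[
R(s,t)=\exp\Big(K(s,t)-\tfrac12K(s,s)-\tfrac12K(t,t)\Big)=\frac{V-V'}{U-U'}.
\]
Replacing $s,t$ by $1/s,1/t$ changes $U,U',V,V'$ into $1/U$, $1/U'$, $V/U$, $V'/U'$. So
\[
R(1/s,1/t)=\frac{V'U-VU'}{U-U'},
\]
and $UR(s,t)+R(1/s,1/t)=V$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
(a) For $\alpha=1$ take $\B=\CC\oplus(\CC^2\otimes\CC^2)$ with the sum of the coordinates as trace, and put $\phi(p)=\frac12\oplus\frac12(p\otimes p)$. This map is not affine. It preserves the Kullback--Leibler divergence, because the latter is additive on tensor products.

Let $\alpha>1$. On the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ with normalized Lebesgue measure, consider the probability densities
\[
p_u(x)=c\,\big(1+\tfrac12\cos(x-u)\big)^{1/\alpha},\qquad u\in\mathbb R,
\]
where $c$ is the normalizing constant. They are bounded above and away from zero, uniformly in $u$. Substituting $y=x-v$ and discarding an odd function of $y$, we get
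\[
\int_{\mathbb T}p_u^\alpha p_v^{1-\alpha}=c\int_{\mathbb T}\big(1+\tfrac12\cos(u-v)\cos y\big)\big(1+\tfrac12\cos y\big)^{\frac{1-\alpha}\alpha}dy.
\]
This is an affine function of $\cos(u-v)$ which equals $1$ for $u=v$. The coefficient of $\cos(u-v)$ is negative, because the last factor is a strictly decreasing function of $\cos y$. So, for some $\eta>0$,
\begin{equation}\label{E:circle}
\int_{\mathbb T}p_u^\alpha p_v^{1-\alpha}=1+\eta-\eta\cos(u-v).
\end{equation}

Take $\Omega$ and $\xi_s$ from Lemma \ref{L:phase}. Let
\[
\B=\CC\oplus L^\infty(\Omega\times\mathbb T)\oplus L^\infty(\Omega\times\mathbb T),
\]
with the trace $\omega(\lambda\oplus f\oplus g)=\lambda+\int f+\int g$. For $s>0$ define
\[
\Phi(s)=\frac1{1+\eta}\Big(\eta(1+s)\ \oplus\ s\,p_{\xi_s}\ \oplus\ p_{\xi_{1/s}}\Big)\in\Bpp.
\]
With $U,V$ as in the preceding proof, \eqref{E:circle} and \eqref{E:three} give
\begin{align*}
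(1+\eta)\,\omega\big(\Phi(s)^\alpha\Phi(t)^{1-\alpha}\big)
&=\eta V+U\big(1+\eta-\eta R(s,t)\big)+1+\eta-\eta R(1/s,1/t)\\
&=(1+\eta)(U+1).
\end{align*}
Since $U+1=\tau\big((s,1)^\alpha(t,1)^{1-\alpha}\big)$ and, in particular, $\omega(\Phi(s))=1+s$, the formula
\[
\phi\Big(\frac{(s,1)}{1+s}\Big)=\frac{\Phi(s)}{1+s}
\]
defines a map $\DA\to\DB$ which preserves the R\'enyi relative entropies of order $\alpha$.

If $\phi$ were affine, then $\Phi$ would be an affine function on $]0,\infty[$. Its third component is bounded, so it would be constant. By \eqref{E:circle}, this would force $R\equiv1$. Then \eqref{E:three} would read $U+1=V$, which is false for $s\neq t$ by the strict H\"older inequality.

(b) Let $G=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$ and $S_p=\diag(\sqrt{p_1},\sqrt{p_2})$, and put $\phi(p)=S_pGS_p$. This is an invertible density matrix, and $\phi$ is not affine. As $\phi(p)^{1/2}=|G^{1/2}S_p|$, polar decomposition gives
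\[
\|\phi(p)^{1/2}\phi(q)^{1/2}\|_1=\|G^{1/2}S_pS_qG^{1/2}\|_1=\Tr(GS_pS_q)=\sqrt{p_1q_1}+\sqrt{p_2q_2}.
\]

(c) Let $T\in M_2(\CC)$ be invertible, with columns that are non-orthogonal unit vectors, and put $\phi(p)=T\diag(p)T^*$. We have $\Tr(T\diag(y)T^*)=\tau(y)$ for all $y\in\CC^2$. Hence, by \eqref{E:max} and the remark after it, $\phi$ preserves every relative entropy of maximal type. Its range is not commutative, whereas the range of a standard embedding of $\CC^2$ is. This completes the proof.
\end{proof}

\end{document}
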